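\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\newcommand{\N}{\mathcal{N}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[The nonlinear Ryll-Nardzewski theorem]{The nonlinear Ryll-Nardzewski
theorem without invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wi\'{s}nicki proved that a norm-distal semigroup of weak$^{\ast}$ continuous
nonexpansive mappings of a weak$^{\ast}$ compact convex set with the
Radon--Nikod\'{y}m property has a common fixed point, and that its fixed
points form a nonexpansive retract. We give a short, self-contained proof
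which also covers his theorem on weakly compact convex sets in locally convex
spaces. It needs no measure theory, and neither Furstenberg's theorem on
distal systems nor Bruck's retraction theorem.
\end{abstract}

\subjclass[2020]{Primary 47H10; Secondary 37B05, 47H20}
\maketitle

\section{Introduction}

A semigroup acting on a compact convex set often has a common fixed point for
one of two reasons. The first is geometric: Brodski\u{\i} and Mil'man
\cite{BrMi} found a center, fixed by all surjective isometries, in every
weakly compact convex set with normal structure. The second is dynamical: the
action does not bring distinct points arbitrarily close together. The best
known result of the second kind is the following (see \cite{Ry, NaAs}).

\begin{theorem}[Ryll-Nardzewski]
A $\tau$-distal semigroup of weakly continuous affine self-mappings of a
nonempty weakly compact convex set in a locally convex space $(X,\tau)$ has a
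common fixed point.
\end{theorem}

We call $(S,Q)$ a \emph{dynamical system} if $S$ is a semigroup acting by
continuous mappings on a nonempty topological space $Q$, and we write $F(S)$
for the set of common fixed points. Suppose that $Q$ lies in a vector space
with a family $\N$ of seminorms. A mapping $f:Q\to Q$ is
\emph{$\N$-nonexpansive} if $p(fx-fy)\le p(x-y)$ for all $p\in\N$ and
$x,y\in Q$, and the system is $\N$-nonexpansive if each $s\in S$ is. The
system is \emph{$\N$-distal} if for any distinct $x,y\in Q$ there is $p\in\N$
with
\[
\inf_{s\in S}p(sx-sy)>0.
\]
It is \emph{norm-distal} if this holds for the norm, and \emph{$\tau$-distal}
if it holds for the family of all $\tau$-continuous seminorms. Locally convex
spaces are Hausdorff throughout.

Wi\'{s}nicki \cite{Wi} discovered that nonexpansive mappings can take the
place of affine ones. His main results are the following.

\begin{thmA}
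In a dual Banach space, let $Q$ be a weak$^{\ast}$ compact convex set with the
Radon--Nikod\'{y}m property. If a dynamical system
$(S,(Q,\mathrm{weak}^{\ast}))$ is nonexpansive and norm-distal, then $F(S)$ is
nonempty and is a nonexpansive retract of $Q$.
\end{thmA}

\begin{thmB}
Let $Q$ be a weakly compact convex set in a locally convex space $(X,\tau)$,
and let $\N$ be a family of seminorms determining $\tau$. If a dynamical
system $(S,(Q,\mathrm{weak}))$ is $\N$-nonexpansive and $\tau$-distal, then
$F(S)$ is nonempty and is an $\N$-nonexpansive retract of $Q$.
\end{thmB}

He also deduced a nonlinear form of the theorem of Bader, Gelander and Monod
\cite{BGM}.

\begin{thmC}
Let $A$ be a nonempty bounded set in an $L$-embedded Banach space $X$. If a
dynamical system $(S,(X,\mathrm{weak}))$ is nonexpansive and norm-distal, and
$s(A)=A$ for every $s\in S$, then the Chebyshev center of $A$ meets $F(S)$.
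\end{thmC}

The difficulty in Theorems A and B is to show that a minimal compact invariant
set $K$ is totally bounded and is mapped onto itself by each $s\in S$. After
that, a normal structure argument of DeMarr \cite{De} applies. In \cite{Wi},
distality is first transferred to the compact topology of $K$ by the method of
Veech \cite{Ve}, Hansel and Troallic \cite{HaTr}, and Glasner and
Megrelishvili \cite[Lemma 1.2]{GlMe}. Furstenberg's deep theorem \cite{Fu}, in
Namioka's form \cite{Na}, then supplies an invariant measure on $K$. The
support of this measure gives surjectivity. Total boundedness is obtained by
estimating measures of balls in Theorem A, and by a separate category argument
in Theorem B. Finally, the retractions come from Bruck's theorem
\cite[Theorem 3]{Br2}. The related later results in \cite{MuWo, Wi2} on distal
or amenable actions also rest on invariant measures.

The purpose of this paper is to give a simpler proof. We keep the transfer of
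distality and DeMarr's argument, and replace everything between them by one
observation. By an elementary lemma of Ellis \cite{El}, which is only the
starting point of Furstenberg's theory, each $s\in S$ has an inverse on $K$
that is a pointwise limit of elements of $S$. \emph{This inverse is
nonexpansive, so $s$ is an isometry of $K$ onto itself.} The open sets used to
transfer distality then have small diameter, and finitely many of them cover
$K$. The same argument serves for both theorems. The retraction needs no
further tool, since it is itself a fixed point of $S$ acting on a compact
convex set of mappings.

Section 2 contains the two classical lemmas that we use, with their proofs. In
Section 3 we prove a fixed point theorem for fragmented sets, which gives the
fixed point in Theorem A. Section 4 specializes it to locally convex spaces,
including the duals of Namioka--Phelps spaces asked about in \cite{Wi}.
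Theorem C and the retractions in Theorems A and B are derived in Section 5.

\section{Main tools}

Let $(S,K)$ be a dynamical system with $K$ compact Hausdorff. Its
\emph{enveloping semigroup} $E$ is the closure of the set of mappings
$x\mapsto sx$, $s\in S$, in the compact space $K^{K}$ with the topology of
pointwise convergence. The operations $g\mapsto sg$ for $s\in S$, and
$g\mapsto gf$ for any $f\in K^{K}$, are continuous on $K^{K}$. The first fact
gives $SE\subset E$, and the second then gives $EE\subset E$. The following
lemma and its proof go back to Ellis \cite{El}.

\begin{lemma}\label{Ellis}
If every element of $E$ is injective, then every element of $E$ is a bijection
of $K$ whose inverse belongs to $E$.
\end{lemma}

\begin{proof}
Fix $f\in E$. By Zorn's lemma, the compact semigroup $Ef$ contains a minimal
nonempty compact subsemigroup $M$. Take $e\in M$. Since $Me$ is a compact
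subsemigroup of $M$, we have $Me=M$. Hence the compact subsemigroup
$\{g\in M:ge=e\}$ is nonempty, so it is also equal to $M$. Thus $ee=e$, and
$e=\id$ because $e$ is injective. It follows that $gf=\id$ for some $g\in E$.
Then $gfg=g$, and $fg=\id$ because $g$ is injective.
\end{proof}

For a seminorm $p$, put $\diam_{p}A=\sup\{p(x-y):x,y\in A\}$. Following Jayne
and Rogers \cite{JaRo}, we say that $p$ \emph{fragments} a set $Q$ with a
given topology if, for every $\varepsilon>0$, every nonempty $A\subset Q$ has
a nonempty relatively open subset $U$ with $\diam_{p}U\le\varepsilon$.

As in \cite{Wi}, we use the geometric description of the Radon--Nikod\'{y}m
property (RNP). A bounded closed convex set has the RNP if each of its
nonempty subsets $D$ is \emph{dentable}, that is, for every $\delta>0$ some
$x\in D$ lies outside the norm-closed convex hull of
$\{y\in D:\|x-y\|\ge\delta\}$.

The next lemma is standard: see \cite[Theorem 4.2.13]{Bou} for (a), which is
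quoted in \cite{Wi} too, and \cite[Proposition 3.5]{Me} for (b). We include
the usual tree argument (cf.\ \cite{DuNa}) only to keep the paper
self-contained.

\begin{lemma}\label{frag}
\begin{enumerate}[\upshape (a)]
\item If $Q$ is a weak$^{\ast}$ compact convex set with the RNP in a dual
Banach space, then the norm fragments $(Q,\mathrm{weak}^{\ast})$.
\item If $Q$ is a weakly compact convex set in a locally convex space
$(X,\tau)$, then every $\tau$-continuous seminorm fragments
$(Q,\mathrm{weak})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be the norm or seminorm in question and $w$ the weak$^{\ast}$ or weak
topology. In both cases $p$ is the supremum of the $w$-continuous real-linear
functionals $\varphi\le p$. Suppose that there are $\varepsilon>0$ and a
nonempty $A\subset Q$ such that $\diam_{p}U>\varepsilon$ for every nonempty
relatively $w$-open $U\subset A$. For each such $U$ there are $\varphi$ as
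above and $c\in\mathbb{R}$ for which $U\cap\{\varphi<c\}$ and
$U\cap\{\varphi>c+\varepsilon\}$ are both nonempty. Start from $A$, repeat
this splitting, and take $w$-closed convex hulls. We obtain nonempty
$w$-compact convex sets $C_{\sigma}\subset Q$, indexed by the finite binary
words, such that $C_{\sigma0}\cup C_{\sigma1}\subset C_{\sigma}$ and
\[
p(x-y)\ge\varepsilon\quad\text{for }x\in C_{\sigma0},\ y\in C_{\sigma1}.
\]

(a) Given $n$, pick $x_{\sigma}\in C_{\sigma}$ arbitrarily for words of length
at least $n$, and define $x_{\sigma}=\frac12(x_{\sigma0}+x_{\sigma1})$ for
shorter words. As $n\to\infty$, these families have a cluster point
$(x_{\sigma})$ in $\prod_{\sigma}C_{\sigma}$, and it satisfies this equality
for all $\sigma$. Each point of $D=\{x_{\sigma}\}$ is then the midpoint of two
points of $D$ at distance at least $\varepsilon/2$ from it. So $D$ is not
dentable, a contradiction.

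(b) Pick a point in each $C_{\sigma}$, and let $Y$ be the $\tau$-closed linear
span of these points. Then $Y$ is $\tau$-separable and weakly closed. By
compactness, the sets $C_{\sigma}\cap Y$ along any infinite binary word have a
common point. This gives uncountably many points of $Y$ at mutual $p$-distance
at least $\varepsilon$, contrary to separability.
\end{proof}

\section{Fixed points of distal systems on fragmented sets}

The following theorem contains the main argument of the paper. In its
statement and proof, all topological terms refer to $w$.

\begin{theorem}\label{main}
Let $Q$ be a compact convex set in a locally convex space $(X,w)$, and let
$\N$ be a family of lower semicontinuous seminorms on $X$, each of which
fragments $Q$. Then every $\N$-nonexpansive and $\N$-distal dynamical system
$(S,Q)$ has a fixed point.
\end{theorem}

\begin{proof}
The hypotheses pass to nonempty compact convex $S$-invariant subsets of $Q$,
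so by Zorn's lemma we may suppose that $Q$ is the only such subset. Choose a
minimal nonempty compact $S$-invariant set $K\subset Q$. We shall use the
following property twice.
\begin{itemize}
\item[$(\ast)$] Given $z\in K$, $p\in\N$ and $\varepsilon>0$, there are an
open neighbourhood $W$ of $z$ in $K$ and $t\in S$ such that
$\diam_{p}t(W)\le\varepsilon$.
\end{itemize}
Indeed, $K$ has a nonempty relatively open subset $U$ with
$\diam_{p}U\le\varepsilon$. By minimality the orbit $Sz$ is dense in $K$, so
$tz\in U$ for some $t\in S$. Take $W=K\cap t^{-1}(U)$.

We first show that each $s\in S$ maps $K$ isometrically onto itself. Let $E$
be the enveloping semigroup of $(S,K)$, and suppose that $fx=fy=z$, where
$f\in E$ and $x,y\in K$. Given $p$ and $\varepsilon$, take $W$ and $t$ from
$(\ast)$. Since $f$ is a pointwise limit of elements of $S$, there is $s\in S$
with $sx,sy\in W$, and so $p(tsx-tsy)\le\varepsilon$. As $p$ and $\varepsilon$
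are arbitrary, distality gives $x=y$. By Lemma \ref{Ellis}, each $s\in S$ is
therefore a bijection of $K$ with inverse in $E$. All elements of $E$ are
$\N$-nonexpansive, because the seminorms are lower semicontinuous. Hence
\begin{equation}\label{iso}
s(K)=K\quad\text{and}\quad p(sx-sy)=p(x-y)
\end{equation}
for all $s\in S$, $p\in\N$ and $x,y\in K$.

Now fix $p\in\N$. By \eqref{iso}, the neighbourhoods in $(\ast)$ satisfy
$\diam_{p}W\le\varepsilon$, and finitely many of them cover $K$. Thus $K$ is
totally bounded with respect to $p$. In particular, $r=\diam_{p}K$ is finite.

We finish with DeMarr's argument. Suppose that $r>0$. Choose
$x_{1},\dots,x_{n}\in K$ so that every $y\in K$ satisfies $p(x_{i}-y)\le r/2$
for some $i$, and put $u=\frac1n\sum_{i}x_{i}\in Q$. For every $y\in K$,
\[
p(u-y)\le\frac1n\sum_{i=1}^{n}p(x_{i}-y)\le r-\frac{r}{2n}=:r_{0}.
\]
So the compact convex set
\[
Q_{0}=\bigcap_{y\in K}\{x\in Q:p(x-y)\le r_{0}\}
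\]
is nonempty. It is $S$-invariant, since $p(sx-sy)\le p(x-y)$ and $s(K)=K$.
Hence $Q_{0}=Q\supset K$, which gives $r\le r_{0}$, a contradiction. Thus
$\diam_{p}K=0$ for every $p\in\N$. By distality the invariant set $K$ is a
single point.
\end{proof}

A dual norm is weak$^{\ast}$ lower semicontinuous. By Lemma \ref{frag}(a), we
may therefore take for $w$ the weak$^{\ast}$ topology and $\N=\{\|\cdot\|\}$.
This gives the first assertion of Theorem A.

\begin{corollary}\label{rnp}
If $Q$ is a weak$^{\ast}$ compact convex set with the RNP in a dual Banach
space, then every nonexpansive and norm-distal dynamical system
$(S,(Q,\mathrm{weak}^{\ast}))$ has a fixed point.
\end{corollary}

\section{Fixed points in locally convex spaces}

The first assertion of Theorem B is another special case of
Theorem \ref{main}.

\begin{corollary}\label{loc}
Let $Q$ be a weakly compact convex set in a locally convex space $(X,\tau)$,
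and let $\N$ be a family of seminorms determining $\tau$. Then every
$\N$-nonexpansive and $\tau$-distal dynamical system $(S,(Q,\mathrm{weak}))$
has a fixed point.
\end{corollary}

\begin{proof}
Add to $\N$ the maxima of its finite subfamilies. This does not change the
class of $\N$-nonexpansive mappings. Each $\tau$-continuous seminorm is now
dominated by a multiple of a member of $\N$, so the system is $\N$-distal. The
members of $\N$ are weakly lower semicontinuous, and they fragment $Q$ by
Lemma \ref{frag}(b). Apply Theorem \ref{main} with $w$ the weak topology.
\end{proof}

The strong topology on the dual of a locally convex space $V$ is determined by
the seminorms $p_{B}(\varphi)=\sup_{v\in B}|\varphi(v)|$, where $B\subset V$
is bounded. They are weak$^{\ast}$ lower semicontinuous, and
$\max(p_{B},p_{B'})=p_{B\cup B'}$. The space $V$ is a \emph{Namioka--Phelps
space} if each $p_{B}$ fragments every equicontinuous subset of
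$(V^{\ast},\mathrm{weak}^{\ast})$ (see \cite{Me},
\cite[Definition 1.10]{GlMe}). With this definition in place of
Lemma \ref{frag}(b), the preceding proof gives the following.

\begin{corollary}\label{np}
Let $V$ be a Namioka--Phelps space and $Q\subset V^{\ast}$ an equicontinuous
weak$^{\ast}$ compact convex set. Let $\N$ be a family of seminorms of the
form $p_{B}$ which determines the strong topology $\beta$. Then every
$\N$-nonexpansive and $\beta$-distal dynamical system
$(S,(Q,\mathrm{weak}^{\ast}))$ has a fixed point.
\end{corollary}

This answers \cite[Question 1]{Wi} for such seminorms and for equicontinuous
sets. Equicontinuity is also assumed in the affine result
\cite[Corollary 1.11]{GlMe}, and it is automatic when $V$ is barrelled.

\section{Applications}

A Banach space $X$ is \emph{$L$-embedded} if $X^{\ast\ast}=X\oplus_{1}Z$ for
some subspace $Z$. As in \cite{Wi}, Theorem C follows from the weak
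compactness of Chebyshev centers in such spaces. We recall the argument for
this from \cite{BGM}.

\begin{proof}[Proof of Theorem C]
The function $\rho(v)=\sup_{a\in A}\|v-a\|$ on $X^{\ast\ast}$ is convex and
weak$^{\ast}$ lower semicontinuous, and its sublevel sets are bounded. So its
minimizers form a nonempty weak$^{\ast}$ compact convex set $C$. Since
$\rho(x+z)=\rho(x)+\|z\|$ for $x\in X$ and $z\in Z$, we have $C\subset X$.
Thus $C$ is the Chebyshev center of $A$ in $X$, and it is weakly compact. It
is $S$-invariant, because $s(A)=A$ implies $\rho(sx)\le\rho(x)$ for $x\in X$.
Apply Corollary \ref{loc} to $C$.
\end{proof}

It remains to construct the retractions. The set $\widehat{Q}$ below comes
from Bruck \cite{Br1} and appears in \cite{Wi} as well. Because
Theorem \ref{main} allows a family of seminorms, we can apply it to
$\widehat{Q}$ directly.

\begin{theorem}\label{retract}
Under the hypotheses of Theorem \ref{main}, there is an $\N$-nonexpansive
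retraction of $Q$ onto $F(S)$.
\end{theorem}

\begin{proof}
Give $X^{Q}$ the topology of pointwise $w$-convergence. Let $\widehat{Q}$ be
the set of all $\N$-nonexpansive mappings $f:Q\to Q$, $w$-continuous or not,
which fix every point of $F(S)$. This set is convex and contains the identity.
It is closed in $Q^{Q}$ by lower semicontinuity of the seminorms, and hence
compact. The semigroup $S$ acts on $\widehat{Q}$ by the continuous mappings
$f\mapsto s\circ f$.

Consider the lower semicontinuous seminorms $p_{x}(f)=p(fx)$ on $X^{Q}$, where
$p\in\N$ and $x\in Q$. The action on $\widehat{Q}$ is nonexpansive for this
family. It is also distal, since distinct mappings differ at some $x$.
Finally, each $p_{x}$ fragments $\widehat{Q}$. Indeed, if
$\emptyset\ne A\subset\widehat{Q}$ and $U$ is a nonempty relatively open
subset of $\{fx:f\in A\}$ with $\diam_{p}U\le\varepsilon$, then
$\{f\in A:fx\in U\}$ is nonempty, is relatively open in $A$, and has
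$p_{x}$-diameter at most $\varepsilon$.

Theorem \ref{main} now gives $R\in\widehat{Q}$ with $s\circ R=R$ for every
$s\in S$. Thus $R$ maps $Q$ into $F(S)$. Being in $\widehat{Q}$, it is
$\N$-nonexpansive and is the identity on $F(S)$.
\end{proof}

Corollaries \ref{rnp} and \ref{loc} were obtained by checking the hypotheses
of Theorem \ref{main}. Hence Theorem \ref{retract} applies in both settings,
and the proofs of Theorems A and B are complete.

\begin{thebibliography}{99}

\bibitem{BGM} U. Bader, T. Gelander and N. Monod, \emph{A fixed point theorem
for $L^{1}$ spaces}, Invent. Math. 189 (2012), 143--148.

\bibitem{Bou} R. D. Bourgin, \emph{Geometric Aspects of Convex Sets with the
Radon--Nikod\'{y}m Property}, Lecture Notes in Math. 993, Springer, Berlin,
1983.

\bibitem{BrMi} M. S. Brodski\u{\i} and D. P. Mil'man, \emph{On the center of a
convex set}, Dokl. Akad. Nauk SSSR 59 (1948), 837--840.

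\bibitem{Br1} R. E. Bruck, \emph{Properties of fixed-point sets of
nonexpansive mappings in Banach spaces}, Trans. Amer. Math. Soc. 179 (1973),
251--262.

\bibitem{Br2} R. E. Bruck, \emph{A common fixed point theorem for a commuting
family of nonexpansive mappings}, Pacific J. Math. 53 (1974), 59--71.

\bibitem{De} R. DeMarr, \emph{Common fixed points for commuting contraction
mappings}, Pacific J. Math. 13 (1963), 1139--1141.

\bibitem{DuNa} D. van Dulst and I. Namioka, \emph{A note on trees in conjugate
Banach spaces}, Indag. Math. 46 (1984), 7--10.

\bibitem{El} R. Ellis, \emph{Distal transformation groups}, Pacific J. Math. 8
(1958), 401--405.

\bibitem{Fu} H. Furstenberg, \emph{The structure of distal flows}, Amer. J.
Math. 85 (1963), 477--515.

\bibitem{GlMe} E. Glasner and M. Megrelishvili, \emph{On fixed point theorems
and nonsensitivity}, Israel J. Math. 190 (2012), 289--305; arXiv:1007.5303.

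\bibitem{HaTr} G. Hansel and J.-P. Troallic, \emph{D\'{e}monstration du
th\'{e}or\`{e}me de point fixe de Ryll-Nardzewski par extension de la
m\'{e}thode de F. Hahn}, C. R. Acad. Sci. Paris S\'{e}r. A 282 (1976),
857--859.

\bibitem{JaRo} J. E. Jayne and C. A. Rogers, \emph{Borel selectors for upper
semi-continuous set-valued maps}, Acta Math. 155 (1985), 41--79.

\bibitem{Me} M. Megrelishvili, \emph{Fragmentability and continuity of
semigroup actions}, Semigroup Forum 57 (1998), 101--126.

\bibitem{MuWo} B. N. Muoi and N.-C. Wong, \emph{Fixed point theorems of
various nonexpansive actions of semitopological semigroups on
weakly/weak$^{\ast}$ compact convex sets}, arXiv:2006.15393.

\bibitem{Na} I. Namioka, \emph{Right topological groups, distal flows, and a
fixed-point theorem}, Math. Systems Theory 6 (1972), 193--209.

\bibitem{NaAs} I. Namioka and E. Asplund, \emph{A geometric proof of
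Ryll-Nardzewski's fixed point theorem}, Bull. Amer. Math. Soc. 73 (1967),
443--445.

\bibitem{Ry} C. Ryll-Nardzewski, \emph{On fixed points of semigroups of
endomorphisms of linear spaces}, Proc. Fifth Berkeley Sympos. Math. Statist.
and Probability, Vol. II, Part 1, Univ. California Press, Berkeley, 1967,
55--61.

\bibitem{Ve} W. A. Veech, \emph{A fixed point theorem-free approach to weak
almost periodicity}, Trans. Amer. Math. Soc. 177 (1973), 353--362.

\bibitem{Wi} A. Wi\'{s}nicki, \emph{Around the nonlinear Ryll-Nardzewski
theorem}, arXiv:1903.12123.

\bibitem{Wi2} A. Wi\'{s}nicki, \emph{Amenable semigroups and nonexpansive
dynamical systems}, arXiv:1909.09723.

\end{thebibliography}

\end{document}
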